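\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Var}[1]{\mathrm{Var}\left[#1\right]}
\newcommand{\cut}[2][\epsilon]{\left\langle #2\right\rangle_{#1}}
\newcommand{\Qinv}[1]{Q^{-1}(#1)}
\newcommand{\sd}{\mathsf d}
\newcommand{\sS}{\mathsf S}
\newcommand{\sZ}{\mathsf Z}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the Gaussian approximation for variable-length compression allowing errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostina, Polyanskiy and Verd\'u showed that the minimum average number of bits needed to describe $k$ letters of a memoryless source with error probability $\epsilon$ is
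$$(1-\epsilon)kH(\sS)-\sqrt{\frac{kV(\sS)}{2\pi}}\,e^{-\frac{(\Qinv{\epsilon})^2}{2}}+O(\log k),$$
and that Erokhin's function has the same expansion. We give a short proof from first principles, which uses neither the structure of the optimal code nor a Berry--Esseen theorem. The remainder is explicit, uniform in $\epsilon$ and valid at every blocklength. The proof extends to lossy compression, where an elementary crossing argument replaces the refined lossy asymptotic equipartition property and lowers the number of moments required from twelve to three. The lossy expansion needs an additional hypothesis at $\epsilon=0$, which we supply.
\end{abstract}

\section{Introduction and summary of results}

Consider a random variable $S$ on a finite or countable alphabet $\mathcal M$, described by a binary string $W\in\{0,1\}^\star$ of length $\ell(W)$. The string may be empty, and no prefix condition is imposed. All logarithms are binary.

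\begin{defn}[\cite{KPV}]
An $(L,\epsilon)$ code for $S$ is a Markov chain $S\to W\to\hat S$ with $\mathbb P[S\neq\hat S]\le\epsilon$ and $\E{\ell(W)}\le L$. The infimum of the $L$ for which such a code exists is denoted by $L_S^\star(\epsilon)$.
\end{defn}

Wyner \cite{Wyner} and Alon and Orlitsky \cite{AO} showed that $L_S^\star(0)$ equals $H(S)$ up to a logarithmic term. Han \cite{Han} studied prefix codes with vanishing error probability, and Koga and Yamamoto \cite{KY} found that a fixed error probability lowers the rate of a memoryless source to $(1-\epsilon)H(\sS)$. Kostina, Polyanskiy and Verd\'u \cite{KPV} tied $L_S^\star(\epsilon)$ to Erokhin's function \cite{Erokhin}
\begin{equation}
\mathbb H(S,\epsilon)\triangleq\inf_{P_{Z|S}\colon \Prob{S\ne Z}\le\epsilon}I(S;Z)
\end{equation}
and to the $\epsilon$-cutoff $\cut{\imath_S(S)}$, which is the information $\imath_S(S)=-\log P_S(S)$ with its upper tail of probability $\epsilon$ set to zero. Their main theorem \cite[Theorem 4]{KPV} states that if the source is memoryless and $\imath_\sS(\sS)$ has a finite third moment, then for $0\le\epsilon\le1$
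\begin{equation}\label{main}
\left.\begin{aligned}
&L_{S^k}^\star(\epsilon)\\
&\mathbb H(S^k,\epsilon)\\
&\E{\cut{\imath_{S^k}(S^k)}}
\end{aligned}\right\}
=(1-\epsilon)kH(\sS)-\sqrt{kV(\sS)}\,\varphi(\Qinv\epsilon)+\theta(k),
\end{equation}
with $-\log k+O(\log\log k)\le\theta(k)\le O(1)$. Here $V(\sS)=\Var{\imath_\sS(\sS)}$, $\varphi$ and $Q$ are the standard Gaussian density and complementary cdf, and $\varphi(\pm\infty)=0$.

The proof in \cite{KPV} identifies the optimal code, bounds Erokhin's function by conditioning on the length of the optimal lossless codeword, and evaluates the cutoff with Bikelis' nonuniform Berry--Esseen theorem. Sakai and Tan \cite{ST} extended the result to sources with side information. Sakai, Yavas and Tan \cite{SYT} found the third-order term of $L^\star_{S^k}(\epsilon)$ under Cram\'er's condition, using moderate and strong large deviations. Both papers also start from the optimal code.

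Section \ref{sec:lossless} proves \eqref{main}, with a sharper remainder, from two observations.
\begin{enumerate}
\item Coding $S$ with an equal mixture of $P_S$ and the point mass at its estimate shows that Erokhin's function is within one bit of the expected cutoff. This yields the converse for the average length as well.
\item The expected cutoff of $X$ is determined, through a minimum over $t$, by the expectations $\E{(X-t)^+}$. The threshold of the cutoff therefore never has to be located, and for these test functions Stein's equation can be solved and bounded by hand.
\end{enumerate}

Section \ref{sec:lossy} proves the lossy counterpart \cite[Theorem 9]{KPV}. The first observation replaces the converse of \cite[Appendix C]{KPV}, which splits the source into level sets of the tilted information. For achievability, \cite{KPV} quotes an estimate of distortion balls due to Yang and Zhang \cite{YZ}. We prove the required estimate directly, from the fact that an increasing walk with bounded steps cannot jump over an interval. The lossy statement in \cite{KPV} includes the endpoint $\epsilon=0$, where it can fail (Remark \ref{rem:zero}). We prove it for $0<\epsilon\le1$ under weaker assumptions than those of \cite{KPV}, and for $\epsilon=0$ under a covering condition that is also necessary when the source alphabet is finite.

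\section{Almost lossless variable-length compression}\label{sec:lossless}

\subsection{The $\epsilon$-cutoff}

Throughout, events may depend on auxiliary independent randomness. Let $X$ be integrable or $[0,\infty]$-valued. Call $A$ a \emph{lower event} for $X$ if, for some $\eta\in[-\infty,\infty]$, we have $X\le\eta$ on $A$ and $X\ge\eta$ off $A$. Breaking ties at random produces a lower event $A$ of any probability $1-\epsilon$. The $\epsilon$-cutoff of \cite{KPV} is $\cut X\triangleq X1_A$.

Passing from $A$ to another event of probability $1-\epsilon$ trades values at most $\eta$ for values at least $\eta$, so it cannot decrease $\E{X1_A}$. Every event of larger probability contains one of probability $1-\epsilon$. Hence, with $x^+=\max\{x,0\}$,
\begin{equation}\label{primal}
\E{\cut X}\le\E{X^+1_F}\qquad\text{whenever }\Prob F\ge1-\epsilon .
\end{equation}
Next, $X1_A\ge X-(X-t)^+-t1_{A^c}$ for every real $t$, with equality at $t=\eta$. So for integrable $X$ and $0<\epsilon<1$,
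\begin{equation}\label{dual}
\E{\cut X}=\E X-\min_{t\in\mathbb R}\left\{\epsilon t+\E{(X-t)^+}\right\}.
\end{equation}
This is the formula of Rockafellar and Uryasev \cite{RU} for conditional value-at-risk.

\subsection{Nonasymptotic bounds}

We recall the bound of \cite{AO}: a random string with $\E{\ell(W)}\le L$ satisfies
\begin{equation}\label{ao}
H(W)\le L+H(\ell(W))\le\psi(L)\triangleq L+\log(1+L)+\log e .
\end{equation}
Indeed, there are $2^n$ strings of length $n$, and among the distributions on $\{0,1,\ldots\}$ with a given mean the geometric one has the largest entropy.

\begin{thm}\label{thm:oneshot}
Let $H(S)<\infty$, $0\le\epsilon\le1$ and $c=\E{\cut{\imath_S(S)}}$. Then
\begin{align}
c-1&\le\mathbb H(S,\epsilon)\le c,\label{Hbounds}\\
c-\log(1+c)-\log(2e)&\le L_S^\star(\epsilon)\le c.\label{Lbounds}
\end{align}
\end{thm}

\begin{proof}
The upper bounds use the constructions of \cite{Wyner,KPV}. Let $A$ be a lower event for $\imath_S(S)$ of probability $1-\epsilon$. Number the outcomes $1,2,\ldots$ by decreasing probability, so that $mP_S(m)\le1$. On $A$, encode $m$ by the $m$-th string of the list $\varnothing,0,1,00,\ldots$, whose length is $\lfloor\log m\rfloor\le\imath_S(m)$. Off $A$, send $\varnothing$. This is a $(c,\epsilon)$ code. Likewise, let $Z$ equal $S$ on $A$ and an independent copy of $S$ off $A$. Then $\Prob{S\ne Z}\le\epsilon$ and
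\begin{equation}\label{Iupper}
I(S;Z)\le I(S,1_A;Z)\le D(P_{Z|S,1_A}\|P_S\,|\,P_{S,1_A})=c .
\end{equation}

For the lower bounds, take any $Z$ with $\Prob{S\ne Z}\le\epsilon$, and let $q(s|z)=\frac12P_S(s)+\frac12 1\{s=z\}$. Since relative entropy is nonnegative,
\begin{equation}\label{fano}
H(S|Z)\le\E{-\log q(S|Z)}\le1+\E{\imath_S(S)1\{S\ne Z\}}.
\end{equation}
Subtracting from $H(S)$ and using \eqref{primal},
\begin{equation}\label{Ilower}
I(S;Z)\ge\E{\imath_S(S)1\{S=Z\}}-1\ge c-1,
\end{equation}
which completes \eqref{Hbounds}. By \eqref{Ilower} and \eqref{ao}, every $(L,\epsilon)$ code has $c-1\le I(S;\hat S)\le H(W)\le\psi(L)$. Let $L\downarrow L_S^\star(\epsilon)$ and use $L_S^\star(\epsilon)\le c$ inside the logarithm to complete \eqref{Lbounds}.
\end{proof}

\subsection{Asymptotics for memoryless sources}

For $X$ with a finite third absolute moment, put
\begin{equation}
\beta(X)\triangleq\frac{3\,\E{|X-\E X|^3}}{2\,\Var X},
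\end{equation}
with $\beta(X)=0$ if $X$ is constant.

\begin{thm}\label{thm:main}
Let $P_{S^k}=P_\sS\times\cdots\times P_\sS$, let $\imath_\sS(\sS)$ have a finite third moment, and put $\beta=\beta(\imath_\sS(\sS))$. For all $k\ge1$ and $0\le\epsilon\le1$, each of the three expansions in \eqref{main} holds with
\begin{equation}
-\log(1+kH(\sS))-\log(2e)-\beta\le\theta(k)\le\beta .
\end{equation}
For the second and third, moreover, $\theta(k)\ge-1-\beta$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:oneshot} to $S^k$. We have $c\le kH(\sS)$, and Lemma \ref{lem:clt} below, with $X_i=\imath_\sS(S_i)$, evaluates $c$ to within $\beta$.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $X_1,\ldots,X_k$ be i.i.d.\ with mean $\mu$, variance $\sigma^2$ and a finite third absolute moment. For all $0\le\epsilon\le1$,
\begin{equation}\label{clt}
\left|\,\E{\cut{X_1+\cdots+X_k}}-(1-\epsilon)k\mu+\sigma\sqrt k\,\varphi(\Qinv\epsilon)\right|\le\beta(X_1).
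\end{equation}
\end{lemma}
\begin{proof}
Appendix \ref{app:clt}.
\end{proof}

\subsection{Discussion}

Inequality \eqref{fano} is Fano's argument, with $P_S$ in the role usually played by the uniform distribution. It takes the place of the proof of \cite[Theorem 3]{KPV}, where conditioning on the codeword length costs about $\epsilon\log H(S)$ bits. Because it applies to every code, there is no need to know which code is optimal. A similar one-bit loss appears in Kostina's recent bounds \cite{K26}, which compare minimal mutual information with distortion-ball probabilities by data processing.

Lemma \ref{lem:clt} is a uniform version of \cite[Lemma 1]{KPV}. There, the threshold $\eta$ is expanded in $k$ and the tail beyond it is integrated, which calls for a nonuniform Berry--Esseen bound. Formula \eqref{dual} removes both steps. Given \eqref{dual}, the lemma also follows at once from the mean central limit theorem \cite{Goldstein}. We prove the special case that is needed, so that Theorem \ref{thm:main} rests on no quoted limit theorem.

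\section{Lossy variable-length compression}\label{sec:lossy}

\subsection{The setup}

Now let $\mathcal M$ and $\widehat{\mathcal M}$ be general alphabets, let $\sd\colon\mathcal M\times\widehat{\mathcal M}\to[0,\infty]$ be a distortion measure, and let $B_d(s)=\{z\colon\sd(s,z)\le d\}$. All sets and maps are measurable. Denote by $L_S^\star(d,\epsilon)$ the infimum of $\E{\ell(W)}$ over the chains $S\to W\to Z$ with $\Prob{\sd(S,Z)>d}\le\epsilon$. Following \cite{KPV}, we also consider
\begin{align}
\mathbb R_S(d,\epsilon)&\triangleq\inf_{P_{Z|S}\colon\Prob{\sd(S,Z)>d}\le\epsilon}I(S;Z),\\
H_{d,\epsilon}(S)&\triangleq\inf_{\mathsf f\colon\Prob{\sd(S,\mathsf f(S))>d}\le\epsilon}H(\mathsf f(S)),\\
\mathbb R_S^+(d,\epsilon)&\triangleq\inf_{P}\E{\cut{-\log P(B_d(S))}},
\end{align}
where $\mathsf f$ is deterministic and $P$ ranges over the distributions on $\widehat{\mathcal M}$.

\subsection{Nonasymptotic bounds}

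\begin{thm}\label{thm:oneshotlossy}
Let $0\le\epsilon\le1$.
\begin{enumerate}[(a)]
\item If $\jmath(S)$ is integrable and $\E{2^{\jmath(S)}1\{\sd(S,z)\le d\}}\le1$ for every $z$, then
\begin{equation}\label{lossyC}
\E{\cut{\jmath(S)}}-1\le\mathbb R_S(d,\epsilon)\le\min\left\{H_{d,\epsilon}(S),\ \psi(L_S^\star(d,\epsilon)),\ \mathbb R_S^+(d,\epsilon)\right\}.
\end{equation}
\item Let $P$ be a distribution on $\widehat{\mathcal M}$, let $P_S(\mathcal F)\ge1-\epsilon$, and put $r=\E{-1\{S\in\mathcal F\}\log P(B_d(S))}$. Then
\begin{equation}\label{lossyA}
\mathbb R_S^+(d,\epsilon)\le r,\qquad L_S^\star(d,\epsilon)\le r,\qquad H_{d,\epsilon}(S)\le\psi(r).
\end{equation}
\end{enumerate}
\end{thm}

Apart from the first inequality in \eqref{lossyC}, these bounds and their proofs follow \cite{KPV}.

\begin{proof}
(a) Let $\Prob{\sd(S,Z)>d}\le\epsilon$ and $g(s,z)=\jmath(s)^+1\{\sd(s,z)\le d\}$. Since $2^{g(s,z)}\le1+2^{\jmath(s)}1\{\sd(s,z)\le d\}$, the mean of $2^g$ under $P_S\times P_Z$ is at most $2$. The Donsker--Varadhan inequality and \eqref{primal} give
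\begin{equation}
I(S;Z)\ge\E{g(S,Z)}-\log\mathbb E_{P_S\times P_Z}[2^g]\ge\E{\cut{\jmath(S)}}-1 .
\end{equation}
The first two upper bounds follow from $I(S;\mathsf f(S))\le H(\mathsf f(S))$ and from \eqref{ao}. For the third, take $P$ with $\E{\cut{-\log P(B_d(S))}}<\infty$ and the corresponding lower event $A$. Draw $Z$ from $P$ conditioned on $B_d(S)$ if $A$ occurs, and from $P$ otherwise. As in \eqref{Iupper}, with reference measure $P$, we get $I(S;Z)\le\E{-1_A\log P(B_d(S))}$.

(b) Assume $r<\infty$. The first bound is \eqref{primal}. Draw an infinite codebook i.i.d.\ from $P$. Let $n$ be the index of the first codeword in $B_d(S)$ if $S\in\mathcal F$, and let $n=1$ otherwise. Given $S=s\in\mathcal F$, the index is geometric with mean $1/P(B_d(s))$, so $\E{\log n}\le r$ by Jensen's inequality. Fix a codebook for which this bound holds, and let $W$ be the $n$-th string. This deterministic code has $\E{\ell(W)}\le r$ and excess-distortion probability at most $\epsilon$. By \eqref{ao}, its output has entropy at most $\psi(r)$.
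\end{proof}

\subsection{Tilted information}\label{sec:tilted}

Let $R(d)=\inf\{I(\sS;\sZ)\colon\E{\sd(\sS,\sZ)}\le d\}$, $d_{\min}=\inf\{d\colon R(d)<\infty\}$ and $d_{\max}=\inf_z\E{\sd(\sS,z)}$. Our assumptions are those of \cite{KPV}, except that (iv) asks for three moments instead of twelve.
\begin{enumerate}[(i)]
\item The letters $S_i$ are i.i.d.\ copies of $\sS$, and $\sd(s^k,z^k)=\frac1k\sum_{i}\sd(s_i,z_i)$.
\item $\E{\min_{z\in E}\sd(\sS,z)}<\infty$ for some finite $E\subset\widehat{\mathcal M}$.
\item $d_{\min}<d<d_{\max}$.
\item Some $\sZ^\star$ attains $R(d)$, and $\E{\sd^3(\sS,\bar\sZ)}<\infty$, where $\bar\sZ\sim P_{\sZ^\star}$ is independent of $\sS$.
\end{enumerate}

The quantities in the expansion are defined through Csisz\'ar's optimality conditions \cite{Csiszar} (see also \cite{KV}). They state that for some $\lambda\ge0$ the function $J(s)=-\log\mathbb E[2^{-\lambda\sd(s,\bar\sZ)}]$ satisfies $R(d)=\E{J(\sS)}-\lambda d$ and
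\begin{align}
\frac{dP_{\sZ^\star|\sS=s}}{dP_{\sZ^\star}}(z)&=2^{J(s)-\lambda\sd(s,z)}\quad\text{for $P_\sS\times P_{\sZ^\star}$-a.e. }(s,z),\label{density}\\
\E{2^{J(\sS)-\lambda\sd(\sS,z)}}&\le1\quad\text{for every }z.\label{kkt}
\end{align}
The $\sd$-tilted information and the rate-dispersion function \cite{KV} are
\begin{equation}
\jmath_{S^k}(s^k,d)=\sum_{i=1}^k\left(J(s_i)-\lambda d\right),\qquad \mathcal V(d)=\Var{J(\sS)} .
\end{equation}

We need three consequences of these conditions.
\begin{itemize}
\item By Jensen's inequality $0\le J(s)\le\lambda\E{\sd(s,\bar\sZ)}$, so $J(\sS)$ has a finite third moment.
\item The density \eqref{density} is nonincreasing in $\sd(s,z)$, so $\E{\sd^2(\sS,\sZ^\star)}\le\E{\sd^2(\sS,\bar\sZ)}<\infty$.
\item $\sS$ and $\sZ^\star$ are dependent, since otherwise $d\ge\E{\sd(\sS,\sZ^\star)}\ge d_{\max}$. The density \eqref{density} is a.e.\ positive, and it would equal $1$ if $\lambda=0$ or if $\sd(\sS,\sZ^\star)$ were a function of $\sS$. Hence neither is the case. Comparing $I(\sS;\sZ^\star)=\E{J(\sS)}-\lambda\E{\sd(\sS,\sZ^\star)}$ with $R(d)$ then gives $\E{\sd(\sS,\sZ^\star)}=d$.
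\end{itemize}

\subsection{Asymptotic analysis}

For $\epsilon=0$ only, we use a quantization condition of the kind considered in \cite{KZ}.
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item There is a map $\mathsf q\colon\mathcal M\to\widehat{\mathcal M}$ with countable range such that $\sd(\sS,\mathsf q(\sS))\le d$ a.s.\ and $\imath_{\mathsf q(\sS)}(\mathsf q(\sS))$ has a finite second moment.
\end{enumerate}

\begin{thm}\label{thm:lossy}
Assume (i)--(iv). If $0<\epsilon\le1$, or if $\epsilon=0$ and (v) holds, then
\begin{equation}\label{lossymain}
\left.\begin{aligned}
&L_{S^k}^\star(d,\epsilon)\\
&\mathbb R_{S^k}(d,\epsilon)\\
&\mathbb R^+_{S^k}(d,\epsilon)\\
&H_{d,\epsilon}(S^k)\\
&\E{\cut{\jmath_{S^k}(S^k,d)}}
\end{aligned}\right\}
=(1-\epsilon)kR(d)-\sqrt{k\mathcal V(d)}\,\varphi(\Qinv\epsilon)+\theta(k),
\end{equation}
where $-\log k+O(1)\le\theta(k)\le\frac32\log k+O(1)$.
\end{thm}

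\begin{proof}
Write $\jmath=\jmath_{S^k}(S^k,d)$, and let $g_k(\epsilon)$ be the right side of \eqref{lossymain} without $\theta(k)$. By Lemma \ref{lem:clt},
\begin{equation}\label{jcut}
\E{\cut\jmath}=g_k(\epsilon)+O(1)\quad\text{uniformly in }\epsilon .
\end{equation}

\emph{Converse.} By \eqref{kkt}, for every $z^k$,
\begin{equation}
\E{2^{\jmath}\,1\{\sd(S^k,z^k)\le d\}}\le\prod_{i=1}^k\E{2^{J(S_i)-\lambda\sd(S_i,z_i)}}\le1 .
\end{equation}
Since $g_k(\epsilon)=O(k)$, all the lower bounds follow from \eqref{lossyC} and \eqref{jcut}.

\emph{Achievability.} By Theorem \ref{thm:oneshotlossy}, it suffices to find $P$ and $\mathcal F$ with
\begin{equation}\label{goal}
r\le g_k(\epsilon)+\tfrac12\log k+O(1).
\end{equation}
For $\epsilon=1$, take $\mathcal F$ empty. Otherwise let $\mathcal G$ be the set in Lemma \ref{lem:ball} below, and let $\delta=\Prob{S^k\notin\mathcal G}=O(1/k)$. As $\jmath\ge-k\lambda d$ and $k\delta=O(1)$, that lemma gives, uniformly over $\mathcal K\subseteq\mathcal M^k$,
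\begin{equation}\label{onG}
\E{-1\{S^k\in\mathcal K\cap\mathcal G\}\log P_{\sZ^\star}^k(B_d(S^k))}\le\E{\jmath\,1\{S^k\in\mathcal K\}}+\tfrac12\log k+O(1).
\end{equation}

Let $0<\epsilon<1$ and let $k$ be large. We choose $\mathcal K$ so that $\{S^k\in\mathcal K\}$ is a lower event for $\jmath$, breaking ties with the source itself. Since $\sS$ and $\sZ^\star$ are dependent, some $\mathcal E\subset\mathcal M$ has probability $p\in[\frac12,1)$. The patterns $(1\{s_i\in\mathcal E\})_{i\le k}$ cut $\mathcal M^k$ into cells of probability at most $p^k$. Pick $\eta$ with $\Prob{\jmath<\eta}\le1-\epsilon+\delta\le\Prob{\jmath\le\eta}$. Starting from $\{\jmath<\eta\}$, add the set $\{\jmath=\eta\}$ cell by cell until the probability is at least $1-\epsilon+\delta$. The resulting $\mathcal K$ has probability $1-\epsilon'$, where $\delta\le\epsilon-\epsilon'\le\delta+p^k$. By \eqref{jcut} and the differentiability of $\varphi\circ Q^{-1}$ at $\epsilon$,
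\begin{equation}
\E{\jmath\,1\{S^k\in\mathcal K\}}=\E{\cut[\epsilon']{\jmath}}=g_k(\epsilon')+O(1)=g_k(\epsilon)+O(1).
\end{equation}
The set $\mathcal F=\mathcal K\cap\mathcal G$ has probability at least $1-\epsilon$, and \eqref{onG} gives \eqref{goal} with $P=P_{\sZ^\star}^k$.

For $\epsilon=0$, take $\mathcal F=\mathcal K=\mathcal M^k$ and $P=\frac12P_{\sZ^\star}^k+\frac12P_{\mathsf q(\sS)}^k$. On $\mathcal G$, use \eqref{onG} at the cost of one bit. Off $\mathcal G$, use $-\log P(B_d(S^k))\le1+Y$, where $Y=\sum_i\imath_{\mathsf q(\sS)}(\mathsf q(S_i))$. By the Cauchy--Schwarz inequality,
\begin{equation}
\E{Y1\{S^k\notin\mathcal G\}}\le\delta\,\E Y+\sqrt{\delta\,\Var Y}=O(1),
\end{equation}
and \eqref{goal} follows.
\end{proof}

\begin{lemma}\label{lem:ball}
Under (i)--(iv), for each $k$ there are a set $\mathcal G\subseteq\mathcal M^k$ and a function $v\ge0$ on $\mathcal M^k$ such that $\Prob{S^k\notin\mathcal G}=O(1/k)$, $\E{v(S^k)}=O(1)$, and
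\begin{equation}\label{ball}
-\log P_{\sZ^\star}^k(B_d(s^k))\le\jmath_{S^k}(s^k,d)+\tfrac12\log k+v(s^k),\qquad s^k\in\mathcal G .
\end{equation}
\end{lemma}
\begin{proof}
Appendix \ref{app:ball}.
\end{proof}

Estimates of the type \eqref{ball} go back to \cite{YZ}. In recent work on the exact redundancy at $\epsilon=0$, Fan \cite{Fan} assumes such an estimate for general alphabets, together with a code for the exceptional blocks, and verifies both for finite alphabets.

\begin{remark}\label{rem:zero}
Condition (v) is absent from \cite[Theorem 9]{KPV}, but some such condition is needed. Let $\sS$ be a fair bit, $\widehat{\mathcal M}=\{0,1\}$, $\sd(s,z)=s+1\{s\ne z\}$ and $d=\frac34$. Then $d_{\min}=\frac12$, $d_{\max}=1$, and all the assumptions of \cite{KPV} hold. Yet the all-ones block is at distortion at least $1$ from every $z^k$, so the first four quantities in \eqref{lossymain} are infinite at $\epsilon=0$. For finite $\mathcal M$, condition (v) loses nothing. Indeed, a code with $\epsilon=0$ covers each constant block $(s,\ldots,s)$ with $P_\sS(s)>0$, so each such $s$ is within distortion $d$ of some letter $\mathsf q(s)$.
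\end{remark}

\appendices

\section{Proof of Lemma \ref{lem:clt}}\label{app:clt}

If $\sigma=0$ or $\epsilon\in\{0,1\}$, the left side of \eqref{clt} vanishes. Otherwise put $\xi_i=(X_i-\mu)/(\sigma\sqrt k)$ and $Y=\sum_i\xi_i$, and let $N$ be standard Gaussian. By the definition of the cutoff,
\begin{equation}
\E{\cut{X_1+\cdots+X_k}}=(1-\epsilon)k\mu+\sigma\sqrt k\,\E{\cut Y},\qquad\E{\cut N}=-\varphi(\Qinv\epsilon).
\end{equation}
In view of \eqref{dual}, it suffices to show that for every real $t$
\begin{equation}\label{hinge}
\left|\E{(Y-t)^+}-\E{(N-t)^+}\right|\le\tfrac32k\,\E{|\xi_1|^3}=\frac{\beta(X_1)}{\sigma\sqrt k}.
\end{equation}
We use Stein's method \cite{Stein}, which El Karoui and Jiao \cite{EJ} applied to the same test functions in finance.

The Mills ratio $\rho(x)=Q(x)/\varphi(x)=\int_0^\infty e^{-xu-u^2/2}\,du$ satisfies $\rho'(x)=x\rho(x)-1$, and the integral shows that $\rho''$ is positive and decreasing. Put $a=\E{(N-t)^+}=\varphi(t)-tQ(t)$ and $b=\E{(t-N)^+}=a+t$, and define
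\begin{equation}
f(x)=\begin{cases}-a\rho(-x),&x\le t,\\ b\rho(x)-1,&x\ge t.\end{cases}
\end{equation}
The two branches agree at $t$ because $aQ(-t)+bQ(t)=\varphi(t)$. On each branch,
\begin{equation}\label{stein}
f'(x)-xf(x)=(x-t)^+-a .
\end{equation}
Hence $f'$ is continuous, and $f''(x)=f(x)+xf'(x)+1\{x>t\}$ jumps by exactly $1$ at $t$. To the left of $t$, $f''(x)=-a\rho''(-x)$ is negative. To the right, $f''(x)=b\rho''(x)$ is positive. On both sides $|f''|$ increases toward $t$, so it never exceeds the jump. Thus $f'$ is $1$-Lipschitz.

Let $Y'=Y-\xi_1$, which is independent of $\xi_1$. By symmetry, $\E{Yf(Y)}=k\,\E{\xi_1f(Y)}$. Since $|f(Y)-f(Y')-\xi_1f'(Y')|\le\xi_1^2/2$, $\E{\xi_1}=0$ and $k\,\E{\xi_1^2}=1$,
\begin{equation}
\left|\E{Yf(Y)}-\E{f'(Y')}\right|\le\tfrac12k\,\E{|\xi_1|^3}.
\end{equation}
Moreover,
\begin{equation}
\left|\E{f'(Y)}-\E{f'(Y')}\right|\le\E{|\xi_1|}=k\,\E{\xi_1^2}\E{|\xi_1|}\le k\,\E{|\xi_1|^3}.
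\end{equation}
Adding these two bounds and using \eqref{stein} at $x=Y$ gives \eqref{hinge}.\qed

\section{Proof of Lemma \ref{lem:ball}}\label{app:ball}

We write the optimal test channel as a fair choice between a better and a worse reproduction. We then switch the letters from better to worse in random order, so that the total distortion climbs past $kd$ in bounded steps. The use of a random chain of subsets is borrowed from Lubell's proof of Sperner's theorem \cite{Lubell}.

\emph{Splitting the channel.} Given $\sS$, draw $\sZ'$ and $\sZ''$ independently from $P_{\sZ^\star|\sS}$. By Section \ref{sec:tilted}, their distortions are finite and differ with positive probability. Fix $\gamma$ so that $0<|\sd(\sS,\sZ')-\sd(\sS,\sZ'')|\le\gamma$ with positive probability. If the distortions differ by at most $\gamma$, let $(\sZ^0,\sZ^1)$ be the pair sorted by increasing distortion, with the order kept in a tie. Otherwise let $\sZ^0=\sZ^1=\sZ'$. Since $\sZ'$ and $\sZ''$ are exchangeable given $\sS$, a fair choice between $\sZ^0$ and $\sZ^1$ has conditional law $P_{\sZ^\star|\sS}$. The increment $\Delta=\sd(\sS,\sZ^1)-\sd(\sS,\sZ^0)$ lies in $[0,\gamma]$ and has mean $\mu>0$, and $\E{\sd(\sS,\sZ^0)}=d-\mu/2$.

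\emph{The walk.} Take i.i.d.\ copies $(S_i,Z_i^0,Z_i^1,\Delta_i)$ and an independent uniform permutation $\pi$ of $\{1,\ldots,k\}$. Set
\begin{equation}
D_m=\sum_{i=1}^k\sd(S_i,Z_i^0)-kd+\sum_{i=1}^m\Delta_{\pi(i)},\qquad0\le m\le k .
\end{equation}
Let $T$ be binomial with parameters $(k,\frac12)$, independent of everything else. Then $\{\pi(1),\ldots,\pi(T)\}$ is a uniformly random subset. So, given $S^k=s^k$, the variable $D_T$ has the law of $\sum_i\sd(s_i,Z_i)-kd$ with independent $Z_i\sim P_{\sZ^\star|\sS=s_i}$. Changing measure by \eqref{density}, for all $s^k$ outside a null set, which we discard,
\begin{equation}\label{com}
P_{\sZ^\star}^k(B_d(s^k))\ge2^{-\jmath_{S^k}(s^k,d)-\lambda\gamma}\;\Prob{-\gamma\le D_T\le0\mid S^k=s^k}.
\end{equation}
Define
\begin{equation}
U=\gamma+\max_{0\le m\le k}\left|D_m-\mu\left(m-\tfrac k2\right)\right|,\qquad u(s^k)=2\sqrt{\E{U^2\mid S^k=s^k}},
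\end{equation}
and let $\mathcal G=\{s^k\colon u(s^k)\le\mu k/2\}$. Unconditionally, $D_0+\mu k/2$ is a centered i.i.d.\ sum with variance $O(k)$, and $\sum_{i\le m}(\Delta_{\pi(i)}-\mu)$ is a centered random walk with bounded steps. Doob's $L^2$ maximal inequality gives $\E{u^2(S^k)}=4\,\E{U^2}=O(k)$. By Markov's inequality, $\Prob{S^k\notin\mathcal G}=O(1/k)$.

\emph{The crossing.} Condition on $S^k=s^k\in\mathcal G$ and write $u=u(s^k)$. By Markov's inequality, $U\le u$ with probability at least $\frac34$, and on that event $D_0<0<D_k$. The steps are at most $\gamma$, so the last index $\tau$ with $D_\tau\le0$ satisfies
\begin{equation}
-\gamma\le D_\tau\le0,\qquad\mu\left|\tau-\tfrac k2\right|\le|D_\tau|+U-\gamma\le u .
\end{equation}
It remains for $T$ to hit $\tau$. Let $h$ be the binary entropy function. The standard bounds $\binom km\ge2^{kh(m/k)}/\sqrt{2k}$ (see \cite[Lemma 17.5.1]{CT}) and $h(x)\ge4x(1-x)$ give
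\begin{equation}
\Prob{T=m}\ge\frac{2^{-4(m-k/2)^2/k}}{\sqrt{2k}},\qquad 0\le m\le k.
\end{equation}
Since $T$ is independent of $S^k$ and the walk,
\begin{equation}
\Prob{-\gamma\le D_T\le0\mid S^k=s^k}\ge\Prob{U\le u,\ T=\tau\mid S^k=s^k}\ge\frac34\cdot\frac{2^{-4u^2/(\mu^2k)}}{\sqrt{2k}} .
\end{equation}
Together with \eqref{com}, this proves \eqref{ball} with $v(s^k)=\lambda\gamma+1+4u^2(s^k)/(\mu^2k)$, whose mean is $O(1)$.\qed

\end{document}
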